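\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\X}{\mathcal X}

\begin{document}

\title{Decompositions of hypercubes into prescribed $2$-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which lists of $2$-regular graphs partition the edges of the hypercube $Q_n$. Earlier constructions with long cycles use a single cycle length, and apply only to special values of that length. We prove that there is an absolute constant $g$ for which the following holds. If $n$ is even, then $Q_n$ decomposes into any list of bipartite $2$-regular graphs with the right total number of edges, provided that each graph has girth at least $g$ and has either $2^n$ or at most $2^n-g$ vertices. If $n$ is odd, the same holds with a perfect matching left over. This solves the generalized Oberwolfach problem for hypercubes when there are no short cycles. It also proves the hypercube analogue of Alspach's cycle decomposition conjecture for all but a bounded number of cycle lengths. We show that this analogue is false if no lengths are excluded.
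\end{abstract}

\section{Introduction}

The \emph{hypercube} $Q_n$ has vertex set $\{0,1\}^n$, and two of its vertices are adjacent when their Hamming distance is one. A graph $G$ \emph{decomposes into} $F_1,\ldots,F_t$ if its edges can be partitioned into a copy of each $F_i$. Ringel~\cite{ringel} asked whether $Q_n$ decomposes into Hamiltonian cycles for every even $n$, and the answer is yes~\cite{AS,ABS}. Our subject is the question of which other lists of cycles, and more generally of $2$-regular graphs, can occur.

Most earlier work concerns cycles of one length. Axenovich, Offner and Tompkins~\cite{AOT} constructed decompositions for many exponentially large lengths. They deduced that, for even $n$, a path of length $\ell\le 2^n/n$ decomposes $Q_n$ whenever $\ell$ divides $n2^{n-1}$. They left open which cycle lengths between $2^{n+1}/n$ and $2^n$ are possible. For lengths that are powers of two, the cycles can even be grouped into $2$-factors.

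\begin{thm}[El-Zanati and Vanden Eynden \cite{EV}; see also Gibson and Offner \cite{GO}]
If $n$ is even and $2\le i\le n$, then $Q_n$ decomposes into $2$-factors all of whose cycles have length $2^i$.
\end{thm}

We show that the lengths of the cycles, and the way in which they are grouped into vertex-disjoint families, can be prescribed almost arbitrarily.

\begin{theorem}\label{main}
There is an absolute constant $g$ with the following property. Let $F_1,\ldots,F_t$ be bipartite $2$-regular graphs of girth at least $g$ with $\lfloor n/2\rfloor2^n$ edges in total. Suppose that each $F_i$ has either exactly $2^n$ or at most $2^n-g$ vertices. If $n$ is even, then $Q_n$ decomposes into $F_1,\ldots,F_t$. If $n$ is odd, then $Q_n$ decomposes into $F_1,\ldots,F_t$ and a perfect matching.
\end{theorem}

For example, one $F_i$ may be a Hamiltonian cycle, a second may be a $2$-factor with cycles of bounded length, and a third may consist of exponentially many cycles of distinct lengths. Two special cases are the hypercube versions of the generalized Oberwolfach problem and of Alspach's problem.

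\begin{corollary}\label{ober}
For even $n$, the hypercube $Q_n$ decomposes into any $n/2$ bipartite $2$-regular graphs of order $2^n$ and girth at least $g$.
\end{corollary}

\begin{corollary}\label{alspach}
Let $n$ be even, and let $\ell_1,\ldots,\ell_t$ be even integers, each at least $g$, with sum $n2^{n-1}$. If each $\ell_i$ equals $2^n$ or is at most $2^n-g$, then $Q_n$ decomposes into cycles of lengths $\ell_1,\ldots,\ell_t$.
\end{corollary}

For copies of one graph we obtain a characterization. In particular, it answers the question of~\cite{AOT} on long cycles for all large $n$.

\begin{corollary}\label{iso}
Let $H$ be a $2$-regular graph of girth at least $g^2$, and let $n$ be even. Then $Q_n$ decomposes into copies of $H$ if and only if $H$ is bipartite, $|V(H)|\le2^n$, and $|E(H)|$ divides $n2^{n-1}$.
\end{corollary}

By cutting cycles we also obtain paths of prescribed lengths.

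\begin{corollary}\label{paths}
Let $n$ be even with $2^{n-2}\ge g$. If $1\le\ell_1,\ldots,\ell_t\le2^{n-2}$ are integers with sum $n2^{n-1}$, then $Q_n$ decomposes into paths of lengths $\ell_1,\ldots,\ell_t$.
\end{corollary}

In outline, the proof runs as follows. We write $Q_n$ as a product of cubes of bounded dimension. Each small cube has a $2$-factorization in which every factor is one long cycle together with a few short cycles, and the short cycles pass through edges of our choice. By exchanging opposite edges of six $4$-cycles, we can then merge two long cycles in neighbouring cubes, or move a few vertices from one to the other, without changing the length of any other cycle. These operations cut $Q_n$ into $2$-factors of any prescribed types. If some $F_i$ are not spanning, each of the $\lfloor n/2\rfloor$ largest takes part of one factor. The other graphs collect what is left, along routes that prevent them from meeting themselves.

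The two restrictions in Theorem~\ref{main} remain, and our constant $g$ is very large. Some restriction on short cycles is necessary, since we show that $Q_n$ never decomposes into one $8$-cycle and a collection of $4$-cycles. We do not know whether graphs that miss between $2$ and $g-1$ vertices need to be excluded.

Section~\ref{background} describes related work, and Section~\ref{defs} sets up notation. Section~\ref{small} treats cubes of bounded dimension, and Section~\ref{products} treats their products. Theorem~\ref{main} and its corollaries are proved in Section~\ref{proofs}. Section~\ref{obstruction} gives the obstruction for short cycles.

\section{Background}\label{background}

Both problems come from complete graphs of odd order. Alspach conjectured that such a graph decomposes into cycles of any lengths that meet the obvious conditions, and Bryant, Horsley and Pettersson~\cite{BHP} proved this. The Oberwolfach problem, also due to Ringel, asks for a decomposition into copies of a given $2$-factor. Glock, Joos, Kim, K\"uhn and Osthus~\cite{GJKKO} solved it for large orders. Keevash and Staden~\cite{KS} solved the generalized problem, in which the factors may all differ, for large dense quasirandom regular graphs. These results do not apply to $Q_n$, whose degree is logarithmic in its order.

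For hypercubes, Horak, \v{S}ir\'a\v{n} and Wallis~\cite{HSW} found decompositions into copies of any graph with $n$ edges whose blocks are edges or even cycles. Tapadia, Waphare and Borse~\cite{TWB} obtained cycles of length $2^mn$ for even $n$ and $2\le2^m\le n$. Paths of one length in odd dimension were settled by Anick and Ramras~\cite{AR} and by Erde~\cite{erde}. Erde's conjecture on paths in even dimension motivated~\cite{AOT}.

Several of our tools have a long history. Splitting a product into tori and exchanging edges between two factors underlies the Hamiltonian decompositions in~\cite{foregger,AS}, as well as the constructions in~\cite{AOT,GO}. The two Hamiltonian cycles in Proposition~\ref{helix} are diagonal cycles of the kind studied by Trotter and Erd\H{o}s~\cite{TE}. The cyclic allocation in Section~\ref{tours} is in the spirit of McNaughton's wrap-around rule for scheduling~\cite{McN}.

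\section{Definitions and notation}\label{defs}

\subsection{Basic definitions}

We write $|G|$ for the order of $G$, and $G\sq H$ for the Cartesian product. In a product, the copies of $G$ are \emph{columns} and their edges are \emph{vertical}. The copies of $H$ are \emph{rows} and their edges are \emph{horizontal}.

A \emph{square} is a $4$-cycle, and its two pairs of opposite edges are its \emph{sides}. If the two sides belong to different members of a decomposition, a \emph{switch} exchanges them. This preserves all degrees. If the two edges of a side lie on vertex-disjoint cycles, then replacing that side by the other merges these cycles into one.

The \emph{Gray code} on coordinates $z_1,\ldots,z_m$ is the usual reflected Hamiltonian path from $(0,\ldots,0)$ to $(0,\ldots,0,1)$. Its first $2^j$ words differ only in $z_1,\ldots,z_j$, and whenever $z_i$ changes we have $z_1=\cdots=z_{i-2}=0$.

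Besides Dirac's theorem on Hamiltonian cycles, we use two published results.

\begin{thm}[\cite{AS,ABS}]
The cube $Q_m$ decomposes into $\lfloor m/2\rfloor$ Hamiltonian cycles, together with a perfect matching if $m$ is odd.
\end{thm}

\begin{thm}[Haxell \cite{haxell}]
If the vertices of a graph of maximum degree $D$ are partitioned into nonempty sets of size at least $2D$, then some independent set meets every part.
\end{thm}

Throughout, $k$ is a sufficiently large even constant, $h=2^{100k}$, and $n$ is sufficiently large in terms of $k$. We put $N=2^n$ and $d=\lfloor n/2\rfloor$. Before Section~\ref{proofs}, the constants in $O(\cdot)$ are absolute.

\subsection{Tracks and conflicts}

Let $m\in\{k,k+1,k+2\}$ and $b=2\lfloor k/6\rfloor$. Write $Q_m=A\sq B$ with $A=Q_{m-b}$ and $B=Q_b$, so that $|A|\ge|B|^2$. Fix decompositions of $A$ and $B$ as above, with Hamiltonian cycles $A_1,A_2,\ldots$ and $B_1,\ldots,B_{b/2}$. The copies of $A_i$ in all columns form a $2$-factor, and so do the copies of $B_j$ in all rows. We call these $\lfloor m/2\rfloor$ factors the \emph{tracks} of $Q_m$. If $m$ is odd, the remaining edges form a perfect matching.

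Split $E(Q_m)$ into $k^{10}$ classes whose sizes differ by at most one. Two edges, possibly equal, \emph{conflict} if they are in the same class, or if they have ends whose $A$-coordinates are within distance $1000$ in $A$. A set of pairwise non-conflicting edges has at most $k^{10}$ members. Each edge conflicts with at most $\eta2^k$ edges, where $\eta=k^{-8}$.

\subsection{Registers, blocks and atoms}

Write $Q_n=K_1\sq\cdots\sq K_r$, where each $K_s$ is $Q_k$ or $Q_{k+2}$, except that one of them is $Q_{k+1}$ when $n$ is odd. We call the indices $s$ \emph{registers} and order them cyclically. A vertex of $Q_n$ has a value in $V(K_s)$ for each register $s$. An \emph{$s$-block} is a copy of $K_s$ obtained by fixing all other registers. The blocks decompose $Q_n$.

The registers have $d$ tracks altogether. An \emph{atom} is a pair consisting of a track of a register $s$ and an $s$-block. Its \emph{weight} is $|K_s|$. One should think of an atom as a cycle that roughly spans its block.

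The first coordinate of each register is its \emph{address coordinate}. These coordinates project $Q_n$ onto $Q_r$. An $s$-block projects onto an edge of $Q_r$ in direction $s$, and this edge is the \emph{address} of its atoms. A vertex of $K_s$ is \emph{null} if all its non-address coordinates are zero. An edge of $K_s$ is \emph{plain} if it does not change the address coordinate and neither end is null. For each value of the address coordinate, every track has at least $2^{k-2}-2$ plain edges.

\section{Cycle decompositions of small cubes}\label{small}

\subsection{Switches on a torus}

Label the vertices of the torus $A_j\sq B_j$ by $(y,x)\in\mathbb Z_{|A|}\times\mathbb Z_{|B|}$. For $\theta\in\mathbb Z_{|B|}$, the \emph{staircase} with offset $\theta$ is the cycle
\[
\ldots,\ (y,y+\theta),\ (y,y+\theta+1),\ (y+1,y+\theta+1),\ \ldots
\]
of length $2|A|$. A \emph{rectangle} is the boundary cycle of a grid with two rows or two columns.

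\begin{prop}\label{helix}
Start with the horizontal factor $H$ and the vertical factor $V$ of the torus, and move each edge of a staircase to the other factor. Then $H$ and $V$ become Hamiltonian cycles, and the vertices of rows $y$ and $y+1$ form a subpath $R_y$ of $H$. Moreover, the following hold in any stretch of these two rows that avoids the staircase.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One switch replaces $R_y$ by a path with the same vertices and ends.
\item Two switches, in columns $x-1,x$ and $x',x'+1$ with $x<x'$, replace $R_y$ by the rectangle on columns $x,\ldots,x'$ and a path on the remaining vertices with the same ends as $R_y$.
\end{enumerate}
\end{prop}

\begin{proof}
The factor $H$ runs through row $y$ in the increasing direction, from $(y,y+\theta+1)$ to $(y,y+\theta)$, and then moves to the start of row $y-1$. The factor $V$ runs up from $(y,y+\theta)$ to row $y'=y+|B|-1$ and then moves to $(y',y'+\theta)$. Since $|B|-1$ is coprime to $|A|$, both factors are Hamiltonian cycles.

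The path $R_y$ traverses its two rows in the same direction. Hence one switch only reverses the subpath between the two deleted edges. In (ii), deleting the four edges leaves five consecutive subpaths. The new edges close the second and fourth into the rectangle. They also connect the first, the reverse of the third, and the fifth into one path.
\end{proof}

A switch that is harmless for $H$ may split $V$. The next observation repairs this.

\begin{prop}\label{repair}
Let $P_1,P_2,P_3$ be three consecutive columns of a rectangular grid, and suppose that they are subpaths of a cycle $C$ that uses no horizontal edge of the grid. Between $P_1$ and $P_2$, make either one switch, or two switches on disjoint squares, which cut off a rectangle. Choose two squares between $P_2$ and $P_3$, one above and one below all the rows used so far. After a switch on at most one of them, the vertices of $C$ outside the rectangle again form one cycle.
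\end{prop}

\begin{proof}
Apart from the rectangle, each resulting cycle contains the highest or the lowest of the new edges. So if there are two such cycles, one contains the upper part of $P_2$ and the other contains the lower part. The path $P_3$ lies on one of them. A switch between $P_3$ and the part of $P_2$ on the other cycle merges them.
\end{proof}

\subsection{Short cycles through prescribed edges}

\begin{lem}\label{block}
Let $m\in\{k,k+1,k+2\}$. Consider a set of pairwise non-conflicting edges of $Q_m$, called \emph{ports}, and label each port that lies in a track by $0$, $4$, $6$ or $8$. Then the union of the tracks decomposes into $2$-factors $G_\tau$, one for each track $\tau$, with these properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every port in $\tau$ belongs to $G_\tau$.
\item A port with label $p>0$ lies on a $p$-cycle of its factor that contains no other port. We call this cycle a \emph{chip}.
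\item Besides its chips, $G_\tau$ has exactly one cycle, called its \emph{main cycle}.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V_i$ and $H_j$ denote the factors that begin as the tracks of $A_i$ and $B_j$. For each $j\le b/2$, apply Proposition~\ref{helix} to $V_j$ and $H_j$, using a staircase at distance more than $400$ in $Q_m$ from every port. This is possible because a vertex lies on the staircase for only two offsets, so only $k^{O(1)}$ offsets are excluded. All factors are now Hamiltonian cycles, except that each $V_i$ with $i>b/2$ has one cycle in every column.

Choose one end of each port and call it a \emph{site}. Fix a Hamiltonian path in $B_1$. For each of its edges $xx'$ and each $i>b/2$, choose a further site $(u,x)$. We require it to have distance more than $400$ from all staircases, and $u$ to have distance more than $1000$ from the $A$-coordinates of all earlier sites. A staircase has $2|A|/|B|$ vertices in each column, so the first condition excludes $k^{O(1)}|A|/|B|$ values of $u$. The second excludes $k^{O(1)}|B|$ values. As $|A|\ge|B|^2$, there is a valid choice.

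All work at a site will stay within distance $400$ of it. Thus different sites use different rows, and when we arrive at a site the nearby edges are still in their own tracks. We apply parts (i) and (ii) of Proposition~\ref{helix} only to rows in which $H_j$ has not yet been switched, so the path $R_y$ is intact when it is needed. There are three operations.

\smallskip
\emph{A chip in $V_j$, for $j\le b/2$.} Cut off a rectangle of the required length through the port by two switches in $A_j\sq B_j$, and repair $V_j$ by Proposition~\ref{repair}. These switches use disjoint pairs of rows. By Proposition~\ref{helix}(i), they preserve the vertex sets of the cycles of $H_j$.

\smallskip
\emph{A rectangle in $H_j$.} Use Proposition~\ref{helix}(ii) to cut off a rectangle on columns $x,\ldots,x'$. After the first switch, repair $V_j$ using columns $x,x-1,x-2$. After the second, repair it using columns $x',x'+1,x'+2$. Each repair uses a new pair of rows within $100$ steps along $A_j$, and is harmless for $H_j$ by Proposition~\ref{helix}(i). In particular, this produces the chips of $H_j$.

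\smallskip
\emph{Switches for $V_i$, for $i>b/2$.} Let $U$ be a set of at most ten consecutive vertices of $A_i$ at the site. Choose $j\le b/2$ so that no edge of $A_j$ joins two vertices of $U$, which excludes at most $45$ values. Consider up to three switches between $V_i$ and $H_j$, on disjoint pairs of rows from $U$ and within three consecutive columns $x,x+1,x+2$ of $B_j$. We show that they can be made without changing the vertex sets of the cycles of $H_j$ or $V_j$.

Suppose that the $\nu$th switch uses rows $u$ and $v$, and let $u^+$ follow $u$ on $A_j$. First use the preceding operation to cut from $H_j$ the rectangle on rows $u,u^+$ and columns $x-3\nu,\ldots,x+3\nu$. The intended switch has one horizontal edge on this rectangle and the other, in row $v$, on the main cycle. It therefore merges the rectangle back. The triples $\{u,u^+,v\}$ for different $\nu$ are disjoint, and so are the triples of columns used to repair $V_j$. The repairs must avoid $U$, the successors of $U$, and the rows of earlier repairs. These are at most $32$ rows, so new pairs of rows are available on both sides.

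\smallskip
At the site for $i$ and $xx'$, use the third operation with $|U|=2$ and $j=1$ to make one switch between columns $x$ and $x'$. Together these switches make each $V_i$ a Hamiltonian cycle. A chip of $V_i$ now needs two switches and at most one repair from Proposition~\ref{repair}. They fit in ten consecutive rows of $A_i$, so the third operation supplies them. Treating all ports with positive labels in turn completes the proof.
\end{proof}

\section{Decompositions of products of small cubes}\label{products}

The central result of this section is Lemma~\ref{realize}. It reduces the construction of cycles to the construction of a weighted forest on the atoms.

\subsection{Joins, transfers and bridges}

Two atoms of the same track, in a register $s$, are \emph{adjacent} if their blocks differ in one coordinate. Suppose this coordinate lies in register $s'$. The two blocks then lie at the ends of an edge of $K_{s'}$, inside a copy of $K_s\sq K_{s'}$ that we call their \emph{plane}. An $s$-block of this plane is \emph{off-axis} if its value in register $s'$ is not null, and similarly for $s'$-blocks.

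A \emph{request} concerns two adjacent atoms. It is either a \emph{join}, or a \emph{transfer} of $4$ or $6$ units of weight from one atom to the other.

We also need to connect different tracks. Let $\tau,\tau'$ be tracks of distinct registers $s,s'$. Let $\alpha,\alpha'$ be disjoint edges of $Q_r$ in directions $s,s'$ that are joined by an edge. Let $\X$ be the set of atoms of $\tau$ with address $\alpha$ that are null in all registers other than $s$ and $s'$, and define $\X'$ likewise for $\tau'$ and $\alpha'$. We call $(\X,\X')$ a \emph{bridge}.

\begin{lem}\label{realize}
Suppose that a family of requests and bridges satisfies the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each atom is in at most $10$ requests, each track is in at most $40$ bridges, and each block is off-axis in at most $k^2$ planes of requests.
\item For every bridge, each of $\X$ and $\X'$ lies in one component of the graph of joins. This graph, with an edge from $\X$ to $\X'$ added for every bridge, is a forest on the set of all atoms.
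\item The trees of this forest are coloured. Say that a colour \emph{uses} its own atoms and all atoms that make a transfer to them. Atoms of different tracks that are used by the same colour have disjoint addresses.
\end{enumerate}
Then $Q_n$ decomposes into one cycle for each tree, together with a perfect matching if $n$ is odd. The length of each cycle is the weight of its tree after all transfers, and cycles of the same colour are vertex-disjoint.
\end{lem}

\begin{proof}
We assign squares to each request and bridge, choose them without conflicts, and then switch on all of them.

\smallskip
\emph{The squares of a request.} Let its atoms have track $\tau$ in register $s$, and lie at the ends of the edge $f_1$ of $K_{s'}$. Let $\sigma$ be the track of $f_1$. Choose plain edges $e_1,e_2,e_3$ of $\tau$ and $f_2,f_3$ of $\sigma$, so that no two of the $e_i$ conflict and no two of the $f_j$ conflict. Orient these edges arbitrarily. In the plane of the request, take the six squares $e_i\sq f_j$ in the following table, and declare all their edges to be ports.
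\[
\begin{array}{l|rrrrrr}
(i,j)&(1,1)&(1,2)&(2,2)&(3,2)&(2,3)&(3,3)\\ \hline
\text{amount moved along $f_j$ in track $\tau$}&*&8&-4&-4&4&-4\\
\text{amount moved along $e_i$ in track $\sigma$}&4&-4&4&4&-4&-4
\end{array}
\]
One side of $e_i\sq f_j$ consists of two copies of $e_i$, in the atoms of $\tau$ at the ends of $f_j$. An entry $p>0$ in the first line means that the port at the tail of $f_j$ has label $p$ and the port at the head has label $0$. The switch will then attach a chip of the first atom to the main cycle of the second. For a negative entry, head and tail are exchanged. The second line labels the other side in the same way. At $*$, we label both ports $0$ for a join, and we move the required amount for a transfer.

The amounts along each of $e_1,e_2,e_3,f_2,f_3$ sum to zero. Hence only the entry $*$ has a net effect on lengths. All other chips move along plain edges, and so between atoms with the same track and address. If $f_1$ is in the perfect matching rather than in a track, we use only the square $e_1\sq f_1$ and the entry $*$.

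\smallskip
\emph{The squares of a bridge.} Let $a\in\alpha$ and $a'\in\alpha'$ be adjacent. Since $\alpha$ and $\alpha'$ are disjoint, $a$ and $a'$ differ in a register $s''\notin\{s,s'\}$. Choose plain edges $e$ of $\tau$ and $f$ of $\tau'$ whose address coordinates agree with $a'$. Consider the copy of $K_s\sq K_{s'}$ in which all other registers are null and have address coordinates as in $a'$. Its two atoms of $\tau'$ at the ends of $e$ belong to $\X'$. Take the six squares for a transfer of $4$ between them, with first square $f\sq e$. This transfer stays inside one tree. Its purpose is that, after the switches, the cycle containing the receiving atom contains a copy $\tilde e$ of $e$ at an end of $f$.

Let $\tilde X$ be the atom of $\tau$ whose block contains $\tilde e$. Changing the address coordinate of $s''$ gives an adjacent atom $X\in\X$. Take the squares for a join of $X$ and $\tilde X$ with $e_1=e$, but do not declare $\tilde e$ a port again. The first of these squares contains $\tilde e$, and will be switched last. It then merges the cycle containing $\tilde e$ with the cycle of $X$, as the bridge requires. The two sets of squares share only the block of $\tilde X$, where the second set declares no port. Thus no two ports of a bridge conflict within a block.

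\smallskip
\emph{Avoiding conflicts.} For each request or bridge, choose the plain edges independently and uniformly, and condition on the non-conflict requirements above. These hold with probability at least $1/2$, so conditioning at most doubles any probability. Fix an edge $\epsilon$ of a block $Z$. We bound the expected number of requests and bridges that place in $Z$ a port conflicting with $\epsilon$.

There are $O(k)$ requests with an atom in $Z$. Each places a copy of a random edge there, so together they contribute $O(k\eta)$.

Any other request can use $Z$ only if $Z$ is off-axis in its plane, and does so with probability $O(2^{-k})$. There are at most $k^2$ such planes, each with $O(k2^k)$ requests. If the port is a copy of a random edge, that edge is independent of the one locating the block, and it conflicts with $\epsilon$ with probability $O(\eta)$. Otherwise the port is a copy of $f_1$. In one plane each edge serves as $f_1$ for $O(k)$ requests, so only $O(k\eta2^k)$ requests have $f_1$ in conflict with $\epsilon$. Both cases contribute $O(k^3\eta)$.

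A block used by a bridge has at most two non-null registers other than its own. One of them is $s$ or $s'$, and its value is an end of a random plain edge. Hence only $O(k)$ bridges can use $Z$, each with probability $O(2^{-k})$.

The total is $O(k^{-5})$, and each choice of squares has at most $48$ ports. Form a graph with a part for each request or bridge, consisting of its possible choices. Repeat the choices evenly so that all parts have the same size $S$. Make choices in different parts adjacent if they have conflicting ports in some block. The maximum degree is at most $S/2$, so Haxell's theorem gives a simultaneous choice without conflicts.

\smallskip
\emph{Making the switches.} Apply Lemma~\ref{block} in every block. Give each main cycle the colour of its atom, and each chip the colour of the main cycle to which it will be attached. Cycles of the same track are disjoint, and so by (c) all cycles of the same colour are disjoint.

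Now make all the switches, leaving the final switch of each bridge until the end. The chips are attached as leaves to the forest in (b). Hence each side not in the perfect matching merges two different cycles of one colour. A side in the perfect matching is replaced by the other side, which leaves a perfect matching. We obtain one cycle for each tree, with the stated length.
\end{proof}

\subsection{Layers and strands}\label{layers}

Suppose that each track $\tau$, in a register $s$, has been given at most $40$ \emph{fast} registers. These must include $s+1$ and $s+2$ but not $s$. Suppose also that each register is fast for at most $40k$ tracks.

A \emph{cell} is the set of atoms with a given track $\tau$ and a given address. Its weight is $2^{n-r+1}$, and its atoms are indexed by the non-address coordinates outside register $s$. Fixing those that are not in fast registers gives a \emph{layer}. The atoms of a layer form a cube with at least $2^{2k-2}$ vertices, and their total weight is at most $2^{41(k+2)}$.

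List the coordinates just fixed as $z_0,z_1,\ldots,z_m$, following the cyclic order of the registers after $s$. Put $M=2^m$. For $1\le i\le M$ and $\varepsilon\in\{0,1\}$, let $L(i,\varepsilon)$ be the layer in which $z_0=\varepsilon$ and $(z_1,\ldots,z_m)$ is the $i$th word of the Gray code. The two layers $L(i,0)$ and $L(i,1)$ form \emph{level} $i$ of the cell. We call the following pairs of layers \emph{neighbours}:
\begin{itemize}
\item the two layers of a level;
\item $L(i,\varepsilon)$ and $L(i+1,\varepsilon)$ in one cell;
\item the layers $L(i,\varepsilon)$, with $i\in\{1,M\}$, in two cells of one track whose addresses differ in one coordinate.
\end{itemize}
Corresponding atoms of neighbouring layers are adjacent. A request is \emph{local} if its atoms lie in one layer or in neighbouring layers.

\begin{prop}\label{sparse}
Each block is off-axis in at most $k^2$ planes of local requests.
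\end{prop}

\begin{proof}
Consider a local request for a track $\tau$ of register $s$, whose atoms differ in register $s'$. Either $s'$ is fast for $\tau$, or at most $42$ registers strictly between $s$ and $s'$ in the cyclic order are non-null in its plane. Indeed, when $z_i$ changes, all earlier coordinates in the list other than $z_0$ and $z_{i-1}$ are zero. In levels $1$ and $M$, all are zero except possibly $z_0$ and $z_m$.

Now fix a block of a register $u$, and suppose that it is off-axis in such a plane with second register $v$. There are $O(k)$ choices of $v$ for which one of $u,v$ is fast for a track of the other. In the remaining case, $v$ is non-null in the block, and it is among the $43$ non-null registers nearest to $u$ in one of the two cyclic directions. So there are $O(k)$ planes in all.
\end{proof}

A \emph{strand} is a sequence of distinct layers in which consecutive layers are neighbours. In the next two propositions, $w$ is the original weight of an atom of the track in question.

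\begin{prop}\label{cut}
Suppose that the atoms of a strand have even weights between $w/2$ and $3w$. Let $\ell_1,\ldots,\ell_p\ge h$ be even numbers whose sum is the total weight. Then local requests, at most three at each atom, divide the strand into paths of joins that have weights $\ell_1,\ldots,\ell_p$ after transfers. The first path contains the first layer, and the last path contains the last layer.
\end{prop}

\begin{proof}
Fix a Hamiltonian path of a layer. Order the atoms of the strand by following this path forwards and backwards in alternate layers. For each $j<p$, cut the order at a point where the weight so far is within $3w$ of $\ell_1+\cdots+\ell_j$. Join consecutive atoms in each segment. By the choice of $h$, each segment contains at least four whole layers.

At each cut, and for each position within a layer, pair the last atom in that position before the cut with the first one after it. This gives at least $2^{2k-2}\ge3w$ disjoint pairs of adjacent atoms. A transfer of $6$ on one pair and an opposite transfer of $4$ on another move $2$ units across the cut. The error at the cut is even and at most $3w$, so it can be corrected in this way.
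\end{proof}

\begin{prop}\label{split}
Let $\mu$ be even with $h\le\mu\le2^{n-r+1}-h$. Local requests, at most two at each atom, divide a cell into a \emph{lower part} of weight $\mu$ and an \emph{upper part}. Each part is a strand with some further atoms joined to it as leaves. If transfers are applied and the weight of each leaf is added to its neighbour, all weights on the strands are even and between $w/2$ and $3w$. The lower strand has ends $L(1,0)$ and $L(1,1)$, and the upper strand has ends $L(M,0)$ and $L(M,1)$.
\end{prop}

\begin{proof}
Let $W$ be the weight of a level and put $i=\lfloor\mu/W\rfloor$, so that $1\le i\le M-2$. The lower strand is
\[
L(1,0),\ldots,L(i,0),L(i,1),\ldots,L(1,1),
\]
and the upper strand runs similarly from level $M$ to level $i+2$ and back. Each atom of level $i+1$ is adjacent to a corresponding atom in each strand. Join $\lfloor(\mu-iW)/w\rfloor$ of these atoms to the lower strand and the others to the upper strand. Each of them is still adjacent to an atom in the opposite part. Transfers on these pairs correct the remaining error, which is even and less than $w$.
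\end{proof}

\section{Proofs of the main results}\label{proofs}

From now on, asymptotic notation refers to $n\to\infty$ with $k$ fixed. Let $F_1,\ldots,F_t$ satisfy the hypotheses of Theorem~\ref{main} with $100h$ in place of $g$. While two of the graphs have order at most $N/3$, replace them by their disjoint union. This preserves the hypotheses, and a decomposition for the new list gives one for the old list.

Call the $d$ largest graphs \emph{hosts} and the others \emph{guests}. The \emph{deficiency} of a graph $F$ is $N-|F|$. The deficiencies of the hosts are less than $2N/3$, and their sum is the total order of the guests. The deficiency of a guest is at least that of every host. It is also at least $N/(d+1)$, because the orders sum to $dN$.

\subsection{Routing the guests}\label{tours}

Each host will stay in one track, and the guests will take what the hosts leave. Put $c=2^{n-r+1}-h$. Given a set of guests, lay their cycles end to end on a line as intervals of the appropriate lengths, keeping the cycles of each guest together. A \emph{tour} partitions this line into intervals called \emph{visits}, and divides each visit into an even number of intervals called \emph{stops}. Each visit has a track, and each of its stops has an address in the direction of that track's register. We require the following.
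\begin{enumerate}[label=(T\arabic*)]
\item Each stop has even length between $h$ and $c$.
\item Consecutive visits belong to different registers, and meet at distance at least $h$ from the ends of all cycles.
\item The addresses of consecutive stops are disjoint and are joined by an edge of $Q_r$.
\item The stops within distance $h$ of the interval of any one guest have pairwise disjoint addresses.
\end{enumerate}

\begin{lem}\label{route}
The hosts can be assigned bijectively to the tracks, and the guests divided among at most two tours, so that the following holds. Each track has at most $18$ visits, their total length is the deficiency of its host, and their stops have distinct addresses.
\end{lem}

\begin{proof}
We may assume that there are guests. We first describe the steps common to all cases.

\smallskip
\emph{Visits.} We will partition each line into \emph{portions} of even length at least $10h$, with at most six portions for each track and with consecutive portions in different registers. Unless stated otherwise, a host of positive deficiency gives one portion of that length. A register has at most $k/2+1$ tracks. So, by Dirac's theorem, any $k+2$ or more tracks can be listed, starting with any one of them, so that consecutive tracks have different registers.

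Suppose that a portion of $\tau$ is followed by a portion of $\tau'$ at a point $D$ that is less than $h$ from the end of a cycle. We then give $[D-4h,D-2h]$ to $\tau'$ and $[D-2h,D+2h]$ to $\tau$. This preserves the total length for each track. After doing so at every such point, each portion has become a \emph{central} visit and at most two short visits. All visits have length at least $2h$, and (T2) holds. A visit of length $\mu$ can now be divided into $2\lceil\mu/(2c)\rceil$ stops satisfying (T1).

\smallskip
\emph{Addresses.} We will designate $O(\log n)$ registers as \emph{special}, and partition $Q_r$ into $2^q$ subcubes, called \emph{boxes}, each obtained by fixing $q$ special coordinates. Here $2^q\le2n^3$. A tour passes through the boxes in a fixed cyclic order. Each visit starts in a new box, and uses all $2^{r-q-1}$ edges of its direction in each of its boxes except possibly the last. Its register must therefore be free in these boxes.

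Suppose that a visit of register $s$ enters a box at a vertex $v$ and needs $2p$ addresses there. Choose a free direction $z\ne s$. Starting from $v$, follow $p$ words of a translated Gray code on the free coordinates other than $s$ and $z$, with the special ones last. Then change $z$ and retrace these words. Take the edges in direction $s$ through the resulting $2p$ vertices. We normally choose $z$ non-special, and leave the box at a vertex with the same special coordinates as $v$. We may instead change one prescribed free special coordinate. To do this we take it as $z$ or, if it is $s$, leave from the other end of the last address. The next box is entered by changing one fixed coordinate, so (T3) holds.

The stops of a visit fall short of length $c$ by less than $2c$ in total. Hence an interval of length $x\le N$ that meets $v$ visits has its stops in at most
\begin{equation}\label{boxes}
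2^qx/N+O(v)
\end{equation}
consecutive boxes. If this number is at most $2^q$, the addresses of these stops are pairwise disjoint. In each case below, the visits of one track within one tour lie in an interval of length at most $2N/3+o(N)$. We apply~\eqref{boxes} to these intervals and to the intervals in (T4).

Call a host \emph{full} if its deficiency is zero, \emph{light} if its deficiency is positive and at most $Nn^{-1/100}$, and \emph{heavy} otherwise.

\smallskip
\emph{Case 1: at least $\sqrt n$ hosts are full.} Take $n^3\le2^q<2n^3$. Choose $q$ special registers and assign full hosts to all their tracks. If fewer than $k+2$ hosts are not full, put those hosts in distinct registers. Use one tour, whose boxes fix the special coordinates and follow the Gray code cyclically. There are $O(n)$ visits, while $2^q/(d+1)\ge n^2$. Thus~\eqref{boxes} gives (T4) and distinct addresses within each track.

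\smallskip
\emph{Case 2: at least $n^{1/10}$ hosts are light.} Take the same $q$. The special registers are $1,2,3$ and those in five further disjoint sets $T_1,\ldots,T_5$. Partition $Q_r$ into five \emph{tiles} according to its first three coordinates:
\[
000,\qquad *01,\qquad 111,\qquad 01*,\qquad 1{*}0,
\]
where $*$ denotes a free coordinate. The boxes of tile $i$ also fix the coordinates in $T_i$. We take $|T_i|=q-3$ for $i=1,3$, and $|T_i|=q-2$ otherwise. We again use one tour. It starts at the origin and traverses the tiles along the cycle
\[
000,\ 001,\ 101,\ 111,\ 011,\ 010,\ 110,\ 100.
\]
Within tile $i$, the boxes follow the Gray code on $T_i$. In the last box of a tile we change the coordinate marked $*$, if there is one. In the first box of the next tile we reset the one nonzero coordinate of $T_i$. This gives a cyclic order of all $2^q$ boxes.

Let group $i$ consist of the tracks of the registers in $T_{i+2}$, with indices modulo $5$, and of the register marked $*$ in tile $i$, if any. The groups partition the special tracks, and the registers of group $i$ are free in the boxes of tile $i$. List group $i$ starting with a track from $T_{i+2}$, whose register is also free in the boxes of tile $i-1$. Assign light hosts to the special tracks. The portions of the groups then have total length $o(N)$.

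First line up the portions of the non-special tracks. Insert the five groups at the points
\[
N/16,\qquad N/4,\qquad 7N/16,\qquad 5N/8,\qquad 7N/8
\]
of this line, splitting portions as necessary. A point less than $10h$ from an end of its portion is first moved to that end. These points correspond to the middles of the tiles. A box carries length at most $2^{-q}N$, so by~\eqref{boxes} each inserted group is visited in its own tile.

If some of the five points lie beyond the end of the line, append their groups in order. When the first appended group, say group $i$, is reached, the tour is in tile $i-1$ or in the first $(1/2+o(1))$-fraction of tile $i$. Whenever the first central visit of an appended group would begin in the preceding tile, treat the previous box as the last box of that tile, and omit the reset. The later sets $T_j$ still have value zero, so the tour can continue. It then ends during its first passage through tile $5$, and repeats no box.

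Thus every visit has its register free in its boxes. The remaining conditions follow from~\eqref{boxes} as in Case 1.

\smallskip
\emph{Case 3: neither of the previous cases applies.} Now all but at most $2\sqrt n$ hosts are heavy, and every guest has deficiency more than $Nn^{-1/100}$. Take $n^{1/5}\le2^q<2n^{1/5}$.

Order the heavy hosts and the guests arbitrarily. For each $j$, subtract from the total deficiency of the first $j$ heavy hosts the largest partial sum of guest orders that does not exceed it. The remainder lies in $[0,N)$. Among the multiples $j\le n/4$ of $\lceil n^{1/4}\rceil$, two have remainders within $Nn^{-1/2}$ of each other. Put the hosts and guests between the corresponding partial sums in class $1$, and all others in class $2$. Each class has at least $n^{1/4}$ heavy hosts. In class $1$, the total deficiency of the hosts exceeds the total order of the guests by an even number $\rho$ with $|\rho|\le Nn^{-1/2}$.

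Choose disjoint sets $T_1,T_2$ of $q$ special registers. Assign the tracks of $T_1$ to hosts of class $2$, and those of $T_2$ to hosts of class $1$. Class $i$ has its own tour, whose boxes fix $T_i$ and follow the Gray code cyclically. To balance the lengths, choose a non-special track $\tau_i$ with a heavy host in each class $i$. Move a portion of length $10h+\max(\rho,0)$ of $\tau_1$ to tour $2$, and a portion of length $10h+\max(-\rho,0)$ of $\tau_2$ to tour $1$.

An interval of length at most $N$ meets $O(n^{1/10})$ visits, whereas $2^qn^{-1/100}\ge n^{19/100}$. So~\eqref{boxes} gives (T4) and distinct addresses for each track within each tour. It also shows that $\tau_1$ misses some box of tour $1$, that is, some value of the coordinates $T_1$. Start tour $2$ at this value. It then enters every box at this value. A visit of $\tau_1$ in tour $2$ has length at most $2Nn^{-1/2}$, and so fewer than $2^{r-2q-1}$ stops. It therefore changes no special coordinate, and avoids all addresses of $\tau_1$ in tour $1$. Treat $\tau_2$ in the same way. The two starting values can be chosen independently, since they do not affect which boxes a visit uses.
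\end{proof}

\subsection{Proofs of Theorem \ref{main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the preceding arguments apply for $n\ge n_0$, and put $g=\max(100h,2^{n_0})$. Any nonempty list satisfying the hypotheses has $n\ge n_0$. Form the hosts and guests, and take the tours given by Lemma~\ref{route}. For a track in register $s$, let the fast registers be $s+1$, $s+2$, and the registers of all visits next to its own visits. Since each track has at most $18$ visits, the bounds required in Section~\ref{layers} hold.

Each stop determines a cell, and these cells are distinct. Apply Proposition~\ref{split} to each of them, with $\mu$ equal to the length of the stop. Every other cell is treated entirely as an upper part, with a strand from level $M$ to level $1$ and back.

The addresses of a track form a copy of $Q_{r-1}$. Following a Hamiltonian path in this cube, concatenate the upper strands of its cells, traversing them in alternate directions. The resulting strand has weight equal to the order of the host. Proposition~\ref{cut} divides it into trees whose weights are the cycle lengths of that host.

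In the same way, concatenate the lower strands of the stops of each visit, using (T3). The number of stops is even, so the resulting strand can begin and end in layers $L(1,0)$. By (T1) and (T2), the ends of the cycles divide the visit into intervals of even length at least $h$. Apply Proposition~\ref{cut} with these lengths. Two consecutive visits meet inside a cycle, and there we place a bridge between the two consecutive stops. Each of their registers is fast for the other track. Hence $\X$ lies in the last layer of the first strand, and $\X'$ lies in the first layer of the second. The bridges therefore link the parts of each guest cycle into one tree of the right weight, and Lemma~\ref{realize}(b) holds.

Colour each tree by the graph to which its cycle belongs. A host uses atoms of only one track. The cuts and transfers in Proposition~\ref{cut} occur within two layers of their exact positions. So a guest uses only atoms in the cells of stops within distance $h$ of its interval, and (T4) gives condition (c). All requests are local, so Proposition~\ref{sparse} gives the bound on planes in (a). Each atom is in at most five requests, and each track is in at most $36$ bridges. Lemma~\ref{realize} now gives the decomposition.
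\end{proof}

Corollaries~\ref{ober} and~\ref{alspach} are special cases of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary \ref{iso}]
The conditions are clearly necessary. Suppose that they hold. If $|H|<N$, then at least $n/2+1$ copies are required, so
\[
N-|H|\ge\frac{N}{n/2+1}\ge\sqrt N\ge g.
\]
Thus Theorem~\ref{main} applies whether or not $H$ is spanning.
\end{proof}

\begin{proof}[Proof of Corollary \ref{paths}]
Put the odd lengths into groups of two, and each even length into a group of its own. While two groups have sum at most $N/4$, combine them. All sums are now at most $N/2$. If one group with sum at most $N/4$ remains, combine it with any other. Every sum is then even, greater than $N/4$, and at most $3N/4$. By Corollary~\ref{alspach}, $Q_n$ decomposes into cycles with these sums as lengths. Each cycle is longer than every member of its group, so it can be cut into the required paths.
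\end{proof}

\section{An obstruction for short cycles}\label{obstruction}

We finish by showing that the obvious necessary conditions are not sufficient when all even lengths are allowed.

\begin{prop}
No hypercube decomposes into one $8$-cycle and a collection of $4$-cycles.
\end{prop}

\begin{proof}
The dimension $n$ must be even. For a subgraph $G$ of $Q_n$, define
\[
\varphi(G)=\sum(y-x)\in\mathbb R^n,\qquad \psi(G)=\sum x\wedge y\in\textstyle\bigwedge^2\mathbb R^n,
\]
where the sums run over the edges $xy$ of $G$, with $x$ the end of even weight. Both functions vanish on squares, because the two diagonals of a square have the same midpoint. Since $Q_n$ is a product of squares, it decomposes into squares, and both functions vanish on $Q_n$. They must therefore vanish on the $8$-cycle $C$.

Let $v_1,\ldots,v_8$ be the steps along $C$ from a vertex of even weight. They sum to zero. As $\varphi(C)=0$, the odd-indexed steps sum to zero, and so do the even-indexed steps. Expanding $\psi(C)$, the terms that mix the two kinds of steps add up to the wedge product of these two sums. Hence
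\[
0=\psi(C)=\sum_{i<j\text{ odd}}v_i\wedge v_j-\sum_{i<j\text{ even}}v_i\wedge v_j.
\]
Four signed unit vectors with sum zero have one of two forms. Either they are $u,v,-u,-v$ with $u\ne\pm v$, and their wedge sum is $2u\wedge v$. Or they form two cyclically consecutive cancelling pairs, and their wedge sum is zero.

If the two wedge sums are equal and nonzero, then $C$ uses only two directions, which is impossible. If both are zero, then $v_i+v_{i+2}=0$ for all $i$ in one odd residue class and one even residue class modulo $4$. Two such indices are consecutive, so four consecutive steps sum to zero. Then $C$ repeats a vertex, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS} B. Alspach, J.-C. Bermond and D. Sotteau, Decomposition into cycles I: Hamilton decompositions, in \emph{Cycles and Rays}, Kluwer, 1990, 9--18.

\bibitem{AR} D. Anick and M. Ramras, Edge decompositions of hypercubes by paths, \emph{Australas. J. Combin.} 61 (2015), 210--226.

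\bibitem{AS} J. Aubert and B. Schneider, D\'ecomposition de la somme cart\'esienne d'un cycle et de l'union de deux cycles hamiltoniens en cycles hamiltoniens, \emph{Discrete Math.} 38 (1982), 7--16.

\bibitem{AOT} M. Axenovich, D. Offner and C. Tompkins, Long path and cycle decompositions of even hypercubes, \emph{European J. Combin.} 95 (2021), 103320.

\bibitem{BHP} D. Bryant, D. Horsley and W. Pettersson, Cycle decompositions V: Complete graphs into cycles of arbitrary lengths, \emph{Proc. London Math. Soc.} 108 (2014), 1153--1192.

\bibitem{EV} S. El-Zanati and C. Vanden Eynden, Cycle factorizations of cycle products, \emph{Discrete Math.} 189 (1998), 267--275.

\bibitem{erde} J. Erde, Decomposing the cube into paths, \emph{Discrete Math.} 336 (2014), 41--45.

\bibitem{foregger} M. F. Foregger, Hamiltonian decompositions of products of cycles, \emph{Discrete Math.} 24 (1978), 251--260.

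\bibitem{GO} S. Gibson and D. Offner, Decompositions of even hypercubes into cycles whose length is a power of 2, \emph{Involve} 17 (2024), 233--247.

\bibitem{GJKKO} S. Glock, F. Joos, J. Kim, D. K\"uhn and D. Osthus, Resolution of the Oberwolfach problem, \emph{J. Eur. Math. Soc.} 23 (2021), 2511--2547.

\bibitem{haxell} P. E. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001), 345--347.

\bibitem{HSW} P. Horak, J. \v{S}ir\'a\v{n} and W. Wallis, Decomposing cubes, \emph{J. Austral. Math. Soc. Ser. A} 61 (1996), 119--128.

\bibitem{KS} P. Keevash and K. Staden, The generalised Oberwolfach problem, \emph{J. Combin. Theory Ser. B} 152 (2022), 281--318.

\bibitem{McN} R. McNaughton, Scheduling with deadlines and loss functions, \emph{Management Sci.} 6 (1959), 1--12.

\bibitem{ringel} G. Ringel, \"Uber drei kombinatorische Probleme am $n$-dimensionalen W\"urfel und W\"urfelgitter, \emph{Abh. Math. Sem. Univ. Hamburg} 20 (1955), 10--19.

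\bibitem{TWB} S. A. Tapadia, B. N. Waphare and Y. M. Borse, Decompositions of $n$-cube into $2^mn$-cycles, arXiv:1804.01243.

\bibitem{TE} W. T. Trotter and P. Erd\H{o}s, When the Cartesian product of directed cycles is Hamiltonian, \emph{J. Graph Theory} 2 (1978), 137--142.

\end{thebibliography}

\end{document}
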